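\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\AA{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\EE{{\mathcal E}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\MM{{\mathcal M}}
\def\SS{{\mathcal S}}
\def\bbC{\mathbb{C}}
\def\bbD{\mathbb{D}}
\def\bbT{\mathbb{T}}
\def\wot{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}

\title{Complex symmetries and complete hyperreflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Davidson and Levene by showing that hyperreflexivity does not imply complete hyperreflexivity, even for singly generated algebras. The algebra generated by two copies of the compressed shift on a model space $K_u$ is always hyperreflexive, and it is completely hyperreflexive exactly when $u$ is a finite product of interpolating Blaschke products.
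\end{abstract}

\maketitle

\section{Introduction}

The study of hyperreflexivity goes back to Arveson's distance formula for nest algebras~\cite{Ar}. An operator algebra is hyperreflexive if the distance to it from an arbitrary operator is controlled by the extent to which that operator fails to preserve the invariant subspaces of the algebra. The analytic Toeplitz operators have this property~\cite{Da}, as do many other dual algebras~\cite{Be2}. An algebra, or a linear space of operators, is completely hyperreflexive if the estimate persists for matrices with entries in it, with a constant independent of their size.

Davidson and Levene~\cite{DL} asked whether the two properties are equivalent; see also~\cite{ELT}. We show in this note that they are not. An elementary counterexample is the space of operators $A\oplus A$ with $A$ complex symmetric. Our main result gives counterexamples that are singly generated algebras. Let $u$ be inner and let $S_u$ be the compressed shift on $K_u=H^2\ominus uH^2$. The algebra generated by $S_u\oplus S_u$ is known to be reflexive (see~\cite{Be1}). We prove that it is hyperreflexive with an absolute constant, and that it is completely hyperreflexive if and only if $u$ is a finite product of interpolating Blaschke products. In particular, two copies of the Volterra operator generate a counterexample. For von Neumann algebras the question is tied to Kadison's similarity problem~\cite{EP}; our results do not concern that case.

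Lemma~\ref{le:compose} below parallels an argument of Bercovici and Timotin~\cite{BT}. They recognize truncated Toeplitz operators by means of complex symmetries indexed by the inner divisors of $u$, using the fact that two of the conjugations involved compose to multiplication by an inner function. We allow all inner functions as indices and keep track of errors. Each symmetry is tested by rank one functionals on $A\oplus A$, and two approximate symmetries give approximate commutation with an inner function of $S_u$. A theorem of Bourgain~\cite{Bo1} turns this into a distance estimate. Pisier's solution of the Halmos problem~\cite{Pi} shows that the estimate can fail for operator matrices.

\section{Notation and preliminaries}

We write $\LL(\HH)$ for the algebra of bounded operators on a complex Hilbert space $\HH$. Given a weak* closed subspace $\SS\subset\LL(\HH)$, set
\[
\beta_\SS(X)=\sup\{|\<Xx,y\>|:\|x\|\le1,\ \|y\|\le1,\ y\perp\SS x\},\quad X\in\LL(\HH).
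\]
This is a seminorm, and $\beta_\SS(X)\le\dist(X,\SS)$. If $\SS$ is a unital algebra, then $\beta_\SS(X)$ is the supremum of $\|(I-P)XP\|$ over the orthogonal projections $P$ onto its invariant subspaces. The space $\SS$ is \emph{hyperreflexive} with constant $\kappa$ if $\dist(X,\SS)\le\kappa\beta_\SS(X)$ for all $X$.

Throughout, $\EE=\ell^2$, with standard basis $\{\xi_k\}$. The space $\SS\wot\LL(\EE)$ consists of the bounded operators on $\HH\otimes\EE$ whose matrix entries relative to $\{\xi_k\}$ lie in $\SS$. When this space is hyperreflexive, $\SS$ is called \emph{completely hyperreflexive}. We write $A^{(2)}=A\oplus A$ and $\SS^{(2)}=\{A^{(2)}:A\in\SS\}$, and we identify $\SS^{(2)}\wot\LL(\EE)$ with $(\SS\wot\LL(\EE))^{(2)}$. Note that $\dist(A^{(2)},\SS^{(2)})=\dist(A,\SS)$. The next lemma is routine.

\begin{lemma}\label{le:double}
Suppose that $\dist(A,\SS)\le\kappa\beta_{\SS^{(2)}}(A^{(2)})$ for every $A\in\LL(\HH)$. Then $\SS^{(2)}$ is hyperreflexive with constant $3+4\kappa$.
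\end{lemma}

\begin{proof}
Let $X=[X_{ij}]\in\LL(\HH\oplus\HH)$ and $\beta=\beta_{\SS^{(2)}}(X)$. The pairs $x=(f,0)$, $y=(0,g)$ and $x=(0,f)$, $y=(g,0)$ show that $\|X_{21}\|,\|X_{12}\|\le\beta$. The pairs $x=(f,\pm f)$, $y=(g,\mp g)$ show that $\|X_{11}-X_{22}\pm(X_{12}-X_{21})\|\le2\beta$, and hence $\|X_{11}-X_{22}\|\le2\beta$. With $A=X_{11}$ we obtain $\|X-A^{(2)}\|\le3\beta$. Therefore $\beta_{\SS^{(2)}}(A^{(2)})\le4\beta$ and $\dist(X,\SS^{(2)})\le3\beta+4\kappa\beta$.
\end{proof}

A \emph{conjugation} on $\HH$ is a conjugate linear isometry $C$ with $C^2=I$. An operator $A$ is \emph{$C$-symmetric} if $CA^*C=A$ or, equivalently, if the bilinear form $\<Af,Cg\>$ is symmetric.

Let $\bbD$ be the unit disc, $m$ the normalized arclength measure on its boundary $\bbT$, and $\chi(z)=z$. For a nonconstant inner function $u$, we denote by $P_u$ the orthogonal projection of $L^2$ onto $K_u$, and we set $h(S_u)=P_uh|K_u$ for $h\in H^\infty$. Thus $S_u=\chi(S_u)$, and
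\[
h(S_u)P_uf=P_u(hf),\quad f\in H^2.
\]
By Sarason's theorem~\cite{Sa2}, the algebra $\AA_u=\{h(S_u):h\in H^\infty\}$ is the commutant of $S_u$. It follows that $\AA_u^{(2)}$ is the weakly closed unital algebra generated by $S_u\oplus S_u$.

Every unimodular function $w\in L^\infty$ determines a conjugation $C_wf=w\overline{\chi f}$ on $L^2$. The conjugation $C_u$ preserves $K_u$, so it commutes with $P_u$. The identity on which \cite{BT} rests,
\begin{equation}\label{eq:two}
C_uC_{u/v}f=vf,\quad f\in L^2,
\end{equation}
holds for every inner function $v$, whether or not $v$ divides $u$.

For $a\in\bbD$, let $b_a(z)=(z-a)/(1-\bar az)$. The map $f\mapsto(1-|a|^2)^{1/2}(1-\bar a\chi)^{-1}f\circ b_a$ is unitary on $H^2$, and it carries multiplication by $h$ to multiplication by $h\circ b_a$. Its restriction $\omega_a:K_u\to K_{u\circ b_a}$ is therefore unitary, and
\begin{equation}\label{eq:omega}
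\omega_ah(S_u)\omega_a^*=(h\circ b_a)(S_{u\circ b_a}),\quad h\in H^\infty.
\end{equation}

We need two deep results. The first, from~\cite{Bo1}, says that operators from the disc algebra to a Hilbert space are $2$-summing.

\begin{theorem}[Bourgain]\label{th:bourgain}
There is an absolute constant $c_0$ such that, for every bounded linear map $L$ from the disc algebra to a Hilbert space and all $h_1,\dots,h_n$ in the disc algebra,
\[
\sum_j\|Lh_j\|^2\le c_0^2\|L\|^2\sup_{z\in\bbT}\sum_j|h_j(z)|^2.
\]
\end{theorem}

The second is Theorem 1.1 of~\cite{Pi}, combined with the proof of Corollary 1.2 there. We write $H^2(\EE)=H^2\otimes\EE$.

\begin{theorem}[Pisier]\label{th:pisier}
There exist a bounded bilinear form $\Gamma$ on $H^2(\EE)\times H^2(\EE)$ and a constant $c_1$ with the following properties.
\begin{itemize}
\item[(i)] $\Gamma(pf,g)=\Gamma(f,pg)$ for every polynomial $p$.
\item[(ii)] $|\Gamma(p'f,g)|\le c_1\|p\|_\infty\|f\|\|g\|$ for every polynomial $p$.
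\item[(iii)] There is no constant $M$ such that
\[
\Big|\sum_{i,j}\Gamma(p_{ij}'f_j,g_i)\Big|\le M\|[p_{ij}]\|_\infty\Big(\sum_j\|f_j\|^2\Big)^{1/2}\Big(\sum_i\|g_i\|^2\Big)^{1/2}
\]
for all finite matrices $[p_{ij}]$ of polynomials and all $f_j,g_i\in H^2(\EE)$.
\end{itemize}
\end{theorem}

\section{Hyperreflexivity and conjugations}

A completely hyperreflexive space is hyperreflexive. The converse is the problem raised in~\cite{DL}.

\begin{question}\label{question}
Is every hyperreflexive space of operators completely hyperreflexive?
\end{question}

It is shown in~\cite{DL} that the best constant for $\SS\wot\LL(\EE)$ may be strictly larger than the best constant for $\SS$. We know of no earlier example in which the former is infinite and the latter is finite. In this section we obtain one from a single conjugation. The first assertion below is essentially the $2$-hyperreflexivity theorem of Kli\'s-Garlicka and Ptak~\cite{KP}. Singly generated algebras require a family of conjugations, and they are treated in the next two sections.

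\begin{theorem}\label{th:one conjugation}
Let $C$ be a conjugation on a separable, infinite dimensional Hilbert space $\HH$, and let $\SS$ be the space of $C$-symmetric operators. Then $\SS^{(2)}$ is hyperreflexive but not completely hyperreflexive.
\end{theorem}

\begin{proof}
For $f,g\in\HH$, the vector $(Cg,-Cf)$ is orthogonal to $\SS^{(2)}(f,g)$. Since $(A+CA^*C)/2\in\SS$ for every $A\in\LL(\HH)$, we have
\[
\dist(A,\SS)\le\frac12\sup_{\|f\|=\|g\|=1}|\<Af,Cg\>-\<Ag,Cf\>|\le\beta_{\SS^{(2)}}(A^{(2)}).
\]
The first assertion follows from Lemma~\ref{le:double}.

For the second, set $\BB=\SS\wot\LL(\EE)$, and choose an orthonormal basis $\{e_j\}_{j\ge0}$ of $\HH$ consisting of vectors fixed by $C$. Fix $n$. Let $\gamma_1,\dots,\gamma_n$ be anticommuting selfadjoint unitaries on a finite dimensional subspace $\EE_0\subset\EE$, extended by zero to $\EE$. Then $\|\sum c_j\gamma_j\|=\|c\|$ for real vectors $c$, so $\|\sum c_j\gamma_j\|\le\sqrt2\|c\|$ for $c\in\bbC^n$. Define $A\in\LL(\HH\otimes\EE)$ by
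\[
A(f\otimes\xi)=\<f,e_0\>\sum_{j=1}^ne_j\otimes\gamma_j\xi.
\]
It suffices to prove that $\dist(A,\BB)\ge\sqrt n/2$ and $\beta_{\BB^{(2)}}(A^{(2)})\le\sqrt2$.

Let $Z\in\BB$ and $d=\|A-Z\|$. The entries $Z_{ij}\in\LL(\EE)$ of $Z$ relative to $\{e_j\}$ satisfy $Z_{ij}=Z_{ji}$. The column and the row of $A-Z$ with index $0$ give
\[
\sum_{j=1}^n(\gamma_j-Z_{j0})^*(\gamma_j-Z_{j0})\le d^2I,\qquad\sum_{j=1}^nZ_{j0}Z_{j0}^*\le d^2I.
\]
Denote by $|W|_2$ the normalized Hilbert--Schmidt norm of the compression of $W$ to $\EE_0$. Then $\sum|\gamma_j-Z_{j0}|_2^2\le d^2$ and $\sum|Z_{j0}|_2^2\le d^2$. Since $|\gamma_j|_2=1$, the triangle inequality gives $\sqrt n\le2d$.

Now let $x,y$ be unit vectors with $y\perp\BB^{(2)}x$, and write
\[
x=\sum_k(f_k,g_k)\otimes\xi_k,\qquad y=\sum_l(Cp_l,Cq_l)\otimes\xi_l.
\]
Then $\<Tf_k,Cp_l\>+\<Tg_k,Cq_l\>=0$ for all $k,l$ and $T\in\SS$. Taking $Tf=\<f,a\>Ca$, we see that the tensor $t_{kl}=f_k\otimes p_l+g_k\otimes q_l$ is orthogonal to $a\otimes a$ for every $a\in\HH$. In other words, $t_{kl}$ is antisymmetric.

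If all the $t_{kl}$ vanish, then $\<A^{(2)}x,y\>=0$. Otherwise some $t_{kl}$ has rank two, so $f_k,g_k$ are linearly independent, and so are $p_l,q_l$. When $f,g$ are independent, $f\otimes p+g\otimes q$ is antisymmetric only if $(p,q)$ is a multiple of $(g,-f)$. Hence all the pairs $(p_{l'},q_{l'})$ are multiples of one vector, and by symmetry the same is true of the pairs $(f_{k'},g_{k'})$. Thus $x=(f,g)\otimes\xi$ and $y=(f',g')\otimes\eta$, with all four factors of norm one. It follows that $\<A^{(2)}x,y\>=\<\sum c_j\gamma_j\xi,\eta\>$, where
\[
c_j=\<f,e_0\>\<e_j,f'\>+\<g,e_0\>\<e_j,g'\>.
\]
We have $\|c\|\le\|f\|\|f'\|+\|g\|\|g'\|\le1$, and therefore $|\<A^{(2)}x,y\>|\le\sqrt2$.
\end{proof}

\section{A distance formula on model spaces}

Fix a nonconstant inner function $u$. For every inner function $v$, including $v=1$, consider the conjugate linear contraction $R_v=P_uC_{u/v}|K_u$. Given $f,g\in K_u$ and $h\in H^\infty$, the function $hf-h(S_u)f$ lies in $uH^2$, and therefore
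\begin{equation}\label{eq:symmetric}
\<h(S_u)f,R_vg\>=\int_\bbT hfg\,\chi v\bar u\,dm.
\end{equation}
This expression is symmetric in $f$ and $g$. We measure the failure of these symmetries for an arbitrary $A\in\LL(K_u)$ by
\[
\alpha(A)=\sup\{|\<Af,R_vg\>-\<Ag,R_vf\>|:v\text{ inner},\ \|f\|\le1,\ \|g\|\le1\}.
\]
If $v$ divides $u$ and $f,g$ are restricted to $K_{u/v}$, the vanishing of this difference is the symmetry condition on compressions studied in~\cite{BT}. We also set
\begin{equation}\label{eq:delta}
\delta(A)=\sup\{\|Ah(S_u)-h(S_u)A\|:h\in H^\infty,\ \|h\|_\infty\le1\}.
\end{equation}
The following lemma is the composition argument of~\cite{BT}, with error terms.

\begin{lemma}\label{le:compose}
For every $A\in\LL(K_u)$ we have $\delta(A)\le2\alpha(A)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:symmetric} with $h=1$, we have $\<Ag,R_vf\>=\<f,R_vAg\>$. Hence $\|A^*R_v-R_vA\|\le\alpha(A)$ for every inner $v$. Since $R_1=C_u$, we also have
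\[
\|AC_u-C_uA^*\|=\|C_u(A^*C_u-C_uA)C_u\|\le\alpha(A).
\]
Identity~\eqref{eq:two} gives $C_uR_v=v(S_u)$, and thus
\[
Av(S_u)-v(S_u)A=(AC_u-C_uA^*)R_v+C_u(A^*R_v-R_vA)
\]
has norm at most $2\alpha(A)$. By Carath\'eodory's theorem, each $h$ in the unit ball of $H^\infty$ is the pointwise limit in $\bbD$ of a sequence of finite Blaschke products $v_n$. Then $v_n(S_u)\to h(S_u)$ in the weak operator topology, and the estimate passes to $h$.
\end{proof}

The next step is an approximate form of Sarason's theorem. Bourgain's inequality was applied to similarity problems in~\cite{Bo2,BP}. Replacing a sum of squared moduli by the squared modulus of one outer function is a familiar device; compare~\cite[Section 4]{BBK}.

\begin{lemma}\label{le:commutant}
For every $A\in\LL(K_u)$ we have $\dist(A,\AA_u)\le c_0\delta(A)$.
\end{lemma}

\begin{proof}
Since $\AA_u$ is weak* closed, it suffices to show that $|\varphi(A)|\le c_0\delta(A)$ for every weak* continuous functional $\varphi$ of norm one that annihilates $\AA_u$. Write
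\[
\varphi(X)=\sum_j\<Xf_j,y_j\>,\qquad\sum_j\|f_j\|^2=\sum_j\|y_j\|^2=1,
\]
with $f_j,y_j\in K_u$. The function $\sum|f_j|^2$ is integrable on $\bbT$. So is its logarithm, because some $f_j$ is a nonzero element of $H^2$. Hence there is an outer function $F\in H^2$ with $|F|^2=\sum|f_j|^2$ almost everywhere. The functions $h_j=f_j/F$ belong to $H^\infty$, and $\sum|h_j|^2\le1$ both on $\bbT$ and in $\bbD$. The vector $k=P_uF$ satisfies $\|k\|\le1$ and $h_j(S_u)k=f_j$.

Since $\sum\|h_j(S_u)g\|^2\le\|g\|^2$, the formula
\[
\Lambda(g)=\sum_j\<h_j(S_u)g,y_j\>,\quad g\in K_u,
\]
defines a bounded functional. For $h\in H^\infty$ we have $\Lambda(h(S_u)k)=\varphi(h(S_u))=0$. The vectors $h(S_u)k=P_u(hF)$ are dense in $K_u$ because $F$ is outer, so $\Lambda=0$. Setting $Lh=Ah(S_u)k-h(S_u)Ak$, we obtain
\[
\varphi(A)=\sum_j\<Lh_j,y_j\>+\Lambda(Ak)=\sum_j\<Lh_j,y_j\>.
\]

The map $L:H^\infty\to K_u$ has norm at most $\delta(A)$. Apply Theorem~\ref{th:bourgain} to finitely many of the functions $h_j(rz)$, where $0<r<1$. As $r\to1$, the corresponding operators converge strongly to $h_j(S_u)$. We conclude that $\sum\|Lh_j\|^2\le c_0^2\delta(A)^2$, and the Schwarz inequality completes the proof.
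\end{proof}

\begin{theorem}\label{th:hyper}
For every nonconstant inner function $u$ and every $A\in\LL(K_u)$,
\[
\tfrac12\alpha(A)\le\dist(A,\AA_u)\le2c_0\alpha(A).
\]
The algebra $\AA_u^{(2)}$ is hyperreflexive with constant $3+16c_0$.
\end{theorem}

\begin{proof}
By~\eqref{eq:symmetric}, $\alpha(A)=\alpha(A-B)\le2\|A-B\|$ for $B\in\AA_u$. This is the first inequality, and the second follows from the two lemmas.

Given $f,g$ in the unit ball of $K_u$ and an inner function $v$, let $x=(f,g)$ and $y=(R_vg,-R_vf)$. Then $\|x\|\|y\|\le2$ and
\[
\<A^{(2)}x,y\>=\<Af,R_vg\>-\<Ag,R_vf\>.
\]
By~\eqref{eq:symmetric} again, $y\perp\AA_u^{(2)}x$. Thus $\alpha(A)\le2\beta_{\AA_u^{(2)}}(A^{(2)})$, and Lemma~\ref{le:double} applies with $\kappa=4c_0$.
\end{proof}

\section{Operator coefficients}

In this section $h(S_u)$, $P_u$ and $\omega_a$ also denote the tensor products of these operators with $I_\EE$. Likewise, $C_u$ denotes the conjugation on $K_u\otimes\EE$ that acts on each coordinate relative to $\{\xi_k\}$. By~\eqref{eq:symmetric} with $v=1$, we have $h(S_u)^*C_u=C_uh(S_u)$.

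The algebra $\BB_u=\AA_u\wot\LL(\EE)$ is the commutant of $S_u$ on $K_u\otimes\EE$. Define $\delta(A)$ for $A\in\LL(K_u\otimes\EE)$ by~\eqref{eq:delta}, and let $\kappa(u)\in[0,\infty]$ be the least constant such that
\[
\dist(A,\BB_u)\le\kappa(u)\delta(A),\quad A\in\LL(K_u\otimes\EE).
\]
By~\eqref{eq:omega}, $\kappa(u\circ b_a)=\kappa(u)$ for every $a\in\bbD$.

\begin{lemma}\label{le:reduction}
For $A\in\LL(K_u\otimes\EE)$ we have $\frac12\delta(A)\le\beta_{\BB_u^{(2)}}(A^{(2)})\le2\delta(A)$. Consequently, the best hyperreflexivity constant of $\BB_u^{(2)}$ lies between $\kappa(u)/2$ and $3+8\kappa(u)$.
\end{lemma}

\begin{proof}
The first inequality is the standard argument with graphs. Let $\|h\|_\infty\le1$, let $f,g$ be unit vectors, and set $x=(f,h(S_u)f)$ and $y=(-h(S_u)^*g,g)$. Then $\|x\|\|y\|\le2$, $y\perp\BB_u^{(2)}x$, and $\<A^{(2)}x,y\>=\<(Ah(S_u)-h(S_u)A)f,g\>$.

For the second, note that $\BB_u^{(2)}$ contains $I\otimes\LL(\EE)$. Its invariant subspaces therefore have the form $N\otimes\EE$, where $N\subset K_u\oplus K_u$ is invariant for $S_u\oplus S_u$. The space $N\oplus uH^2(\bbC^2)$ is shift invariant. By the Beurling--Lax theorem it equals $\Theta H^2(\bbC^2)$ for a $2\times2$ inner matrix function $\Theta=[\theta_{ij}]$. The operator $\Theta(S_u)=[\theta_{ij}(S_u)]$ has its range in $N\otimes\EE$.

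Every $x\in N\otimes\EE$ can be written as $x=\Theta x'$ with $x'\in H^2(\bbC^2)\otimes\EE$ and $\|x'\|=\|x\|$. Then $x=\Theta(S_u)P_ux'$, so
\[
\dist(A^{(2)}x,N\otimes\EE)\le\|A^{(2)}\Theta(S_u)-\Theta(S_u)A^{(2)}\|\,\|x\|.
\]
This commutator is a $2\times2$ matrix whose entries have norm at most $\delta(A)$, so its norm is at most $2\delta(A)$. The last assertion now follows with the help of Lemma~\ref{le:double}.
\end{proof}

It remains to decide when $\kappa(u)$ is finite. A Blaschke product is \emph{interpolating} if its zeros $\lambda_n$ are simple and there is a constant $M$ such that every sequence of numbers bounded by $1$ equals $\{h(\lambda_n)\}$ for some $h\in H^\infty$ with $\|h\|_\infty\le M$. Finite sets of zeros are allowed.

The closest precedents for the next two lemmas are due to Gamal'. She used Pisier's work to construct a polynomially bounded operator that is annihilated by an atomic singular inner function and is not similar to a contraction~\cite{G2}. She also proved a similarity theorem in which the annihilating function is a finite product of interpolating Blaschke products~\cite{G1}.

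\begin{lemma}\label{le:infinite}
If the nonconstant inner functions $u_n$ tend to $0$ uniformly on compact subsets of $\bbD$, then $\kappa(u_n)\to\infty$.
\end{lemma}

\begin{proof}
Suppose not. Passing to a subsequence, we may assume that $\kappa(u_n)\le\kappa<\infty$ for all $n$. Let $\Gamma$ and $c_1$ be as in Theorem~\ref{th:pisier}. Fix $r\in(0,1)$, write $f_r(z)=f(rz)$, and define
\[
Y(f,g)=\Gamma((f_r)',g_r),\quad f,g\in H^2(\EE).
\]
With $\rho=\sqrt r$, we have $|Y(f,g)|\le c_r\|f_\rho\|\|g_\rho\|$ for a constant $c_r$ that depends only on $r$ and $\Gamma$. The product rule and Theorem~\ref{th:pisier}(i) give
\begin{equation}\label{eq:derivation}
Y(pf,g)-Y(f,pg)=\Gamma((p_r)'f_r,g_r)
\end{equation}
for every polynomial $p$. Using part (ii) of that theorem and approximating by Fej\'er means, we get
\begin{equation}\label{eq:almost hankel}
|Y(hf,g)-Y(f,hg)|\le c_1\|h\|_\infty\|f\|\|g\|,\quad h\in H^\infty.
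\end{equation}

Choose $w=u_n$ with $c_r\max_{|z|\le\rho}|w(z)|\le1$. Then $|Y(wf,g)|$ and $|Y(f,wg)|$ are at most $\|f\|\|g\|$. Since $f-P_wf=wk$ with $\|k\|\le\|f\|$, it follows that
\begin{equation}\label{eq:project}
|Y(f-P_wf,g)|\le\|f\|\|g\|,\qquad|Y(f,g-P_wg)|\le\|f\|\|g\|
\end{equation}
for $f,g\in H^2(\EE)$. Define $A\in\LL(K_w\otimes\EE)$ by $\<Af,C_wg\>=Y(f,g)$. For $f,g\in K_w\otimes\EE$ we have
\[
\<(Ah(S_w)-h(S_w)A)f,C_wg\>=Y(P_w(hf),g)-Y(f,P_w(hg)).
\]
Hence $\delta(A)\le c_1+2$ by~\eqref{eq:almost hankel} and~\eqref{eq:project}. Choose $B\in\BB_w$ with $\|A-B\|\le\kappa(c_1+2)+1$, and set
\[
Z(f,g)=\<BP_wf,C_wP_wg\>,\quad f,g\in H^2(\EE).
\]
Since $B$ commutes with $S_w$, we have $Z(pf,g)=Z(f,pg)$ for every polynomial $p$. By~\eqref{eq:project}, the form $W=Y-Z$ has norm at most $M=\kappa(c_1+2)+3$, a number that does not depend on $r$.

Identity~\eqref{eq:derivation} remains true with $W$ in place of $Y$. For a matrix $[p_{ij}]$ of polynomials we thus have
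\[
\sum_{i,j}\Gamma\big(((p_{ij})_r)'(f_j)_r,(g_i)_r\big)
=\sum_iW\Big(\sum_jp_{ij}f_j,\,g_i\Big)-\sum_jW\Big(f_j,\,\sum_ip_{ij}g_i\Big).
\]
A scalar matrix has the same norm as its transpose, so the right side is bounded in modulus by
\[
2M\|[p_{ij}]\|_\infty\Big(\sum_j\|f_j\|^2\Big)^{1/2}\Big(\sum_i\|g_i\|^2\Big)^{1/2}.
\]
Letting $r\to1$, we contradict Theorem~\ref{th:pisier}(iii).
\end{proof}

\begin{lemma}\label{le:finite}
If $u$ is a finite product of interpolating Blaschke products, then $\kappa(u)<\infty$.
\end{lemma}

\begin{proof}
Assume first that $u$ is interpolating, with zeros $\lambda_n$ and constant $M$. The operator $h(S_u)$ depends only on the values $h(\lambda_n)$, and its norm is at most $M\sup|h(\lambda_n)|$. The operators $h(S_u)$ with $h(\lambda_n)=\pm1$ for all $n$ form a commutative group $G$ of involutions. The linear span of $G$ is norm dense in $\{h(S_u):h\in H^\infty\}$. For $U\in G$ and $A\in\LL(K_u\otimes\EE)$ we have
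\[
\|A-UAU\|\le\|AU-UA\|\|U\|\le M^2\delta(A).
\]
Averaging $UAU$ weakly against an invariant mean on $G$ produces an operator $B$ that commutes with $G$ and satisfies $\|A-B\|\le M^2\delta(A)$. Then $B\in\BB_u$, so $\kappa(u)\le M^2$.

To handle products we restate the condition $\kappa(u)<\infty$. Let $T_h$ be multiplication by $h$ on $H^2(\EE)$. For a bounded operator $Y:H^2(\EE)\to K_u\otimes\EE$, set
\[
\delta(Y)=\sup_{\|h\|_\infty\le1}\|YT_h-h(S_u)Y\|,
\]
and let $\MM_u=\{Y:\delta(Y)=0\}$. Then $\delta(AP_u)=\delta(A)$ for $A\in\LL(K_u\otimes\EE)$. Since $u(S_u)=0$, we also have $\|Y-YP_u\|=\|YT_u\|\le\delta(Y)$, and hence $\delta(YP_u)\le3\delta(Y)$. In particular, $\MM_u=\{BP_u:B\in\BB_u\}$. It follows that $\kappa(u)<\infty$ if and only if there is a constant $d$ such that every $Y$ lies within $d\,\delta(Y)$ of some element of $\MM_u$.

Suppose that $u_1$ and $u_2$ have this property, with constants $d_1$ and $d_2$. Let $u=u_1u_2$, so that $K_u=K_{u_1}\oplus u_1K_{u_2}$. We have $P_{u_1}h(S_u)=h(S_{u_1})P_{u_1}$ on $K_u$, and $h(S_u)u_1k=u_1h(S_{u_2})k$ for $k\in K_{u_2}$.

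Given $Y:H^2(\EE)\to K_u\otimes\EE$, the first of these relations gives $\delta(P_{u_1}Y)\le\delta(Y)$. Hence there is $X_1\in\MM_{u_1}$ such that $Y_1=P_{u_1}Y-X_1$ has norm at most $d_1\delta(Y)$. By the commutant lifting theorem~\cite{NF}, $X_1=P_{u_1}\Phi$ for a bounded operator $\Phi$ that commutes with the shift on $H^2(\EE)$. Then $P_u\Phi\in\MM_u$, and
\[
Y-P_u\Phi=Y_1+u_1Y_2
\]
for some $Y_2:H^2(\EE)\to K_{u_2}\otimes\EE$. The second relation gives
\[
\delta(Y_2)\le\delta(Y)+2\|Y_1\|\le(1+2d_1)\delta(Y).
\]
Choose $X_2\in\MM_{u_2}$ with $\|Y_2-X_2\|\le d_2\delta(Y_2)$. The operator $P_u\Phi+u_1X_2$ belongs to $\MM_u$, and its distance to $Y$ is at most $(d_1+d_2+2d_1d_2)\delta(Y)$. The lemma follows by induction on the number of factors.
\end{proof}

The last lemma is a known fact about inner functions, and we include its short proof.

\begin{lemma}\label{le:dichotomy}
If the nonconstant inner function $u$ is not a finite product of interpolating Blaschke products, then there are points $a_n\in\bbD$ such that $u\circ b_{a_n}\to0$ uniformly on compact subsets of $\bbD$.
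\end{lemma}

\begin{proof}
Suppose that there is no such sequence. By Montel's theorem there is $\varepsilon>0$ such that, for each $a\in\bbD$, we have $|u(b_a(z))|\ge\varepsilon$ at some point $z$ with $|z|\le1/2$. Let $\lambda_n$ be the zeros of $u$, repeated according to multiplicity, and let $s$ be its singular factor. The zeros of $u\circ b_a$ are the points $b_{-a}(\lambda_n)$. For $|z|\le1/2$ and $\lambda\in\bbD$,
\[
-\log|b_\lambda(z)|\ge\tfrac12(1-|b_\lambda(z)|^2)\ge\tfrac16(1-|\lambda|^2).
\]
Together with Harnack's inequality for $-\log|s\circ b_a|$, this gives
\[
\tfrac16\sum_n(1-|b_{-a}(\lambda_n)|^2)-\tfrac13\log|s(-a)|\le-\log\varepsilon,\quad a\in\bbD.
\]
Thus $1/s$ is bounded, so $s$ is constant. Moreover, $\sup_a\sum_n(1-|b_a(\lambda_n)|^2)<\infty$. This condition says that $\sum(1-|\lambda_n|^2)\delta_{\lambda_n}$ is a Carleson measure, and it holds if and only if $\{\lambda_n\}$ is a finite union of interpolating sequences (see~\cite{DS}). This contradicts the hypothesis.
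\end{proof}

We can now answer Question~\ref{question} for singly generated algebras.

\begin{theorem}\label{th:main}
Let $u$ be a nonconstant inner function. The weakly closed unital algebra generated by $S_u\oplus S_u$ is hyperreflexive, with a constant independent of $u$. It is completely hyperreflexive if and only if $u$ is a finite product of interpolating Blaschke products.
\end{theorem}

\begin{proof}
The first statement is part of Theorem~\ref{th:hyper}. By Lemma~\ref{le:reduction}, the algebra is completely hyperreflexive exactly when $\kappa(u)<\infty$. This holds for finite products of interpolating Blaschke products by Lemma~\ref{le:finite}. For any other $u$, choose $a_n$ as in Lemma~\ref{le:dichotomy}. Then $\kappa(u)=\kappa(u\circ b_{a_n})$ for all $n$, and Lemma~\ref{le:infinite} forces $\kappa(u)=\infty$.
\end{proof}

\begin{corollary}
Let $(Vf)(x)=\int_0^xf(t)\,dt$ be the Volterra operator on $L^2(0,1)$. The weakly closed unital algebra generated by $V\oplus V$ is hyperreflexive but not completely hyperreflexive.
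\end{corollary}

\begin{proof}
The operator $(I-V)(I+V)^{-1}$ is unitarily equivalent to $S_u$ for the singular inner function $u(z)=\exp((z+1)/(z-1))$; see~\cite{Sa1}. Since $V$ is quasinilpotent, this operator and $V$ generate the same norm closed unital algebra. Theorem~\ref{th:main} therefore applies.
\end{proof}

The same phenomenon is visible in finite dimensions. For $u=\chi^n$, the operator $S_u$ is the nilpotent Jordan cell $J_n$ of size $n$. The algebras generated by $J_n\oplus J_n$ are hyperreflexive with a common constant by Theorem~\ref{th:hyper}, while their complete hyperreflexivity constants tend to infinity by Lemmas~\ref{le:reduction} and~\ref{le:infinite}.

\begin{thebibliography}{99}

\bibitem{Ar} W. Arveson, \emph{Interpolation problems in nest algebras}, J. Funct. Anal. \textbf{20} (1975), 208--233.

\bibitem{BBK} A. Baranov, R. Bessonov, and V. Kapustin, \emph{Symbols of truncated Toeplitz operators}, J. Funct. Anal. \textbf{261} (2011), 3437--3456.

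\bibitem{Be1} H. Bercovici, \emph{Operator theory and arithmetic in $H^\infty$}, Amer. Math. Soc., Providence, RI, 1988.

\bibitem{Be2} H. Bercovici, \emph{Hyper-reflexivity and the factorization of linear functionals}, J. Funct. Anal. \textbf{158} (1998), 242--252.

\bibitem{BP} H. Bercovici and B. Prunaru, \emph{Quasiaffine transforms of polynomially bounded operators}, Arch. Math. (Basel) \textbf{71} (1998), 384--387.

\bibitem{BT} H. Bercovici and D. Timotin, \emph{Truncated Toeplitz operators and complex symmetries}, Proc. Amer. Math. Soc. \textbf{146} (2018), 261--266.

\bibitem{Bo1} J. Bourgain, \emph{New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. \textbf{152} (1984), 1--48.

\bibitem{Bo2} J. Bourgain, \emph{On the similarity problem for polynomially bounded operators on Hilbert space}, Israel J. Math. \textbf{54} (1986), 227--241.

\bibitem{Da} K. R. Davidson, \emph{The distance to the analytic Toeplitz operators}, Illinois J. Math. \textbf{31} (1987), 265--273.

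\bibitem{DL} K. R. Davidson and R. H. Levene, \emph{1-hyperreflexivity and complete hyperreflexivity}, J. Funct. Anal. \textbf{235} (2006), 666--701.

\bibitem{DS} P. Duren and A. P. Schuster, \emph{Finite unions of interpolation sequences}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2609--2615.

\bibitem{ELT} G. K. Eleftherakis, R. H. Levene, and I. G. Todorov, \emph{Schur idempotents and hyperreflexivity}, Israel J. Math. \textbf{215} (2016), 317--337.

\bibitem{EP} G. K. Eleftherakis and E. Papapetros, \emph{The similarity problem and hyperreflexivity of von Neumann algebras}, preprint, 2023.

\bibitem{G1} M. F. Gamal', \emph{A sufficient condition for the similarity of a polynomially bounded operator to a contraction}, arXiv:1803.10174.

\bibitem{G2} M. F. Gamal', \emph{Examples of cyclic polynomially bounded operators that are not similar to contractions, II}, arXiv:1803.03626.

\bibitem{KP} K. Kli\'s-Garlicka and M. Ptak, \emph{$C$-symmetric operators and reflexivity}, Oper. Matrices \textbf{9} (2015), 225--232.

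\bibitem{Pi} G. Pisier, \emph{A polynomially bounded operator on Hilbert space which is not similar to a contraction}, J. Amer. Math. Soc. \textbf{10} (1997), 351--369. Numbering follows arXiv:math/9602207.

\bibitem{Sa1} D. Sarason, \emph{A remark on the Volterra operator}, J. Math. Anal. Appl. \textbf{12} (1965), 244--246.

\bibitem{Sa2} D. Sarason, \emph{Generalized interpolation in $H^\infty$}, Trans. Amer. Math. Soc. \textbf{127} (1967), 179--203.

\bibitem{NF} B. Sz.-Nagy, C. Foias, H. Bercovici, and L. K\'erchy, \emph{Harmonic analysis of operators on Hilbert space}, 2nd ed., Springer, New York, 2010.

\end{thebibliography}

\end{document}
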